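\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheoremstyle{scplain}{}{}{\itshape}{0pt}{\scshape}{}{ }{}
\newtheoremstyle{scremark}{}{}{}{0pt}{\scshape}{}{ }{}
\theoremstyle{scplain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{Lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{hyp}[theo]{Hypothesis}
\theoremstyle{scremark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Ce}{\mathscr C}
\newcommand{\m}{\mathfrak m}
\newcommand{\E}{\mathcal E}
\newcommand{\Pe}{\mathcal P_\ep}
\newcommand{\id}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent{\sl Step #1}}

\title[WKB quasimodes for difference operators]{WKB quasimodes for difference operators\\ from a matrix transport equation}
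\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Klein and Rosenberger on WKB quasimodes for difference operators on $\ell^2((\ep\Z)^d)$ at a non-degenerate potential well, for harmonic levels of any multiplicity. The transport equations are solved directly, in smooth functions and in integer powers of $\ep$, with a matrix in place of the eigenvalue. Half-integer powers enter only when this matrix is diagonalized.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with approximate eigenfunctions, as $\ep\to0$, of the difference operators on $\ell^2((\ep\Z)^d)$ given by
\begin{equation}\label{H}
H_\ep u(x)=\sum_{\eta\in\Z^d}a_\eta(x;\ep)\,u(x+\ep\eta)+V_\ep(x)u(x)\,.
\end{equation}
Klein and Rosenberger \cite[Theorem 1.6]{KR} showed that a level of multiplicity $m$ of the harmonic approximation at a potential well gives rise to $m$ almost orthonormal quasimodes of the form $u\,e^{-\varphi/\ep}$. These underlie the tunneling asymptotics in \cite{KR2}. Our aim is a simpler proof of this theorem.

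For a simple level one can solve the transport equations one after the other (see Helffer \cite{He} and Dimassi-Sj\"ostrand \cite{DS}). For a multiple level the leading amplitude is not known in advance, and the transport operator may have Jordan blocks (see Ludewig-Rosenberger \cite[Section 2]{LR} and Ludewig \cite{Lu}). For Schr\"odinger operators, Helffer-Sj\"ostrand \cite{HS} overcame this with an FBI transform and a formal spectral projection. Klein-Schwarz \cite{KS} replaced the FBI transform by the rescaling $y=x/\sqrt\ep$. Their method is the simplest we know of, and it is the one followed in \cite{KR} and \cite{LR}. One expands the rescaled operator in $\sqrt\ep$, tracking the degree and parity of every coefficient. One then builds a scalar product, a resolvent and a Riesz projection on a space of formal series, and diagonalizes the operator on the range of the projection. This yields only the Taylor series of the amplitudes, so a Borel summation in $x$ and a second system of transport equations, for flat functions, have to follow.

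We do not look for individual eigenfunctions until the end. Instead we solve
\[
e^{\varphi/\ep}\bigl(\ep^{-1}H_\ep-E\bigr)e^{-\varphi/\ep}\,w=M(\ep)\,w
\]
for a column $w$ of $m$ smooth amplitudes and an $m\times m$ matrix $M$, both formal series in integer powers of $\ep$. This takes a single recursion, in which Jordan blocks do no harm. The symmetry of $H_\ep$ then allows us to diagonalize $M$, and the parity statements can be read off from two $m\times m$ matrices. The operator is never rescaled, and we need no Hermite polynomials, resolvent, projection, Borel summation in $x$ or second transport system.

Several ingredients are known. Replacing an eigenvalue by an unknown matrix is the effective Hamiltonian method of degenerate perturbation theory (Bloch \cite{Bl}). The reduction to a symmetric matrix of formal series goes back to \cite{HS} and \cite{KS}, and Lemma \ref{rellich} is the formal version of a theorem of Rellich \cite{Re} (see also \cite{KS}, \cite{PR}). The integral in Lemma \ref{high} is the one used for flat functions in \cite{He}, \cite{DS}, \cite{Lu}, and Lemma \ref{low} is a variant of the Fredholm theory in \cite{Lu}. For lattice sums of Laplace type compare Di Ges\`u \cite{DG} and \cite{KR2}. What we add is the recursion of Proposition \ref{system}, the way these pieces are combined, and the correction at the end of Section \ref{secproof}. We use without proof only the unstable manifold theorem, Borel's theorem and the Poisson summation formula.

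Throughout, $\N=\{0,1,2,\dots\}$, and $O(\ep^\infty)$ means $O(\ep^n)$ for every $n$. Our assumptions are the following.

\begin{hyp}\label{hyp1}
\begin{enumerate}
\item[(a)] The coefficients $a_\eta\in\Ce^\infty(\R^d\times(0,\ep_0])$ are real and satisfy:
\begin{enumerate}
\item[(i)] There are $a_\eta^{(k)}\in\Ce^\infty(\R^d)$ such that for all $n\in\N$, $\beta\in\N^d$ and $c>0$, uniformly in $x$, $\eta$ and $\ep$,
\[
\partial^\beta a^{(n)}_\eta=O(e^{-c|\eta|})\,,\qquad
a_\eta-\sum_{k<n}\ep^ka_\eta^{(k)}=O(\ep^ne^{-c|\eta|})\,.
\]
\item[(ii)] $\sum_\eta a^{(0)}_\eta=0$, and $a^{(0)}_\eta\le0$ for $\eta\ne0$. The vectors $\eta$ with $a^{(0)}_\eta(0)<0$ span $\R^d$.
\item[(iii)] $a_\eta(x;\ep)=a_{-\eta}(x+\ep\eta;\ep)$.
\end{enumerate}
\item[(b)] The potential $V_\ep(x)$ is real and smooth on $\R^d\times(0,\ep_0]$. There are $V_k\in\Ce^\infty(\R^d)$ with $V_\ep=\sum_{k<n}\ep^kV_k+O(\ep^n)$ for all $n$, locally uniformly in $x$. The function $V_0$ has a non-degenerate minimum at $0$, and $V_0(0)=0$.
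\end{enumerate}
\end{hyp}

These conditions follow from \cite[Hypothesis 1.1]{KR}, where the coefficients are indexed by $\gamma=\ep\eta$. The global conditions imposed there on $V_\ep$ and on the kinetic symbol will not be needed.

Let $\hat H_\ep$ denote the operator \eqref{H} acting on functions on $\R^d$. By (a)(iii) it is symmetric on $\Ce_0^\infty(\R^d)\subset L^2(\R^d)$. Letting $\ep\to0$ in (a)(iii) gives $a^{(0)}_\eta=a^{(0)}_{-\eta}$. By (a)(ii) the matrix $B_0=-\frac12\sum_\eta a^{(0)}_\eta(0)\,\eta\eta^T$ is positive definite. Choose an orthogonal matrix $R$ with
\[
\tfrac12\,RB_0^{1/2}D^2V_0(0)B_0^{1/2}R^T=\Lambda^2\,,\qquad \Lambda=\diag(\lambda_1,\dots,\lambda_d)\,,\quad\lambda_\nu>0\,,
\]
and put
\[
J=RB_0^{-1/2}\,,\qquad Uf(x)=|\det J|^{1/2}f(Jx)\,,\qquad \hat H'_\ep=U^{-1}\hat H_\ep U\,.
\]
Then $\hat H'_\ep$ has the form \eqref{H} and satisfies Hypothesis \ref{hyp1}, with $\Z^d$ replaced by $\Gamma=J\Z^d$. From now on $a_\eta$, $\eta\in\Gamma$, and $V_\ep$ denote the coefficients of $\hat H'_\ep$. They satisfy $-\frac12\sum_\eta a^{(0)}_\eta(0)\,\eta\eta^T=\id$, and
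\begin{equation}\label{p}
p(x,\xi):=-\sum_{\eta\in\Gamma}a^{(0)}_\eta(x)e^{-\eta\cdot\xi}-V_0(x)=|\xi|^2-|\Lambda x|^2+O\bigl(|x|^3+|\xi|^3\bigr)\,.
\end{equation}
The harmonic approximation of $\hat H'_\ep$ is $-\ep^2\Delta+|\Lambda x|^2+\ep c_1$, with $c_1=V_1(0)+\sum_\eta a^{(1)}_\eta(0)$. Its eigenvalues, counted with multiplicity, are $\ep e_\alpha$, where
\[
e_\alpha=c_1+\sum_{\nu=1}^d\lambda_\nu(2\alpha_\nu+1)\,,\qquad\alpha\in\N^d\,.
\]
The phase of the quasimodes solves an eikonal equation.

\begin{Lem}\label{eik}
On a neighborhood $\Omega$ of $0$ there is a real smooth function $\varphi$ with
\begin{equation}\label{eikonal}
p(x,\nabla\varphi(x))=0\,,\qquad \varphi(x)=\tfrac12\langle x,\Lambda x\rangle+O(|x|^3)\,.
\end{equation}
\end{Lem}

\begin{hyp}\label{hyp2}
The function $\tilde\varphi:\R^d\to\R$ agrees, on an open neighborhood $\Omega_2$ of $0$, with a smooth solution $\varphi$ of \eqref{eikonal}.
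\end{hyp}

This includes the phase chosen in \cite[Hypothesis 1.5]{KR}. We can now state the theorem.

\begin{theo}\label{main}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}. Let $\ep E$ be an eigenvalue of multiplicity $m$ of the harmonic approximation, and put $I_E=\{\alpha\in\N^d\mid e_\alpha=E\}$ and $N=\frac12\max_{\alpha\in I_E}|\alpha|$. After decreasing $\ep_0$, the following holds for $j,k=1,\dots,m$.
\begin{enumerate}
\item[(a)] There are real functions $u_j\in\Ce^\infty(\R^d\times(0,\ep_0))$ and $u_{j\ell}\in\Ce_0^\infty(\R^d)$, $\ell\in\frac12\Z$, $\ell\ge-N$, supported with respect to $x$ in a fixed compact set, and real functions $E_j(\ep)$, with
\begin{gather}
\Bigl|u_j(x;\ep)-\sum_{-N\le\ell\le n}\ep^\ell u_{j\ell}(x)\Bigr|\le C_n\ep^{n+\frac12}\qquad(x\in\R^d,\ n\in\tfrac12\Z)\,,\label{uexp}\\
E_j(\ep)\sim E+\sum_{\ell\in\frac12\N,\ \ell>0}\ep^\ell E_{j\ell}\,,\label{Eexp}
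\end{gather}
such that, on a neighborhood $\Omega_3\subset\Omega_2$ of $0$ and for all $n\in\N$,
\begin{equation}\label{res}
\Bigl|\bigl(\hat H'_\ep-\ep E_j(\ep)\bigr)\bigl(u_je^{-\tilde\varphi/\ep}\bigr)(x)\Bigr|\le C_n\,\ep^n|x|^n\,e^{-\tilde\varphi(x)/\ep}\,.
\end{equation}
\item[(b)] The functions $v_j=\ep^{-d/4}U(u_je^{-\tilde\varphi/\ep})$ satisfy $\langle v_j,v_k\rangle_{L^2}=\delta_{jk}+O(\ep^\infty)$.
\item[(c)] If $|\alpha|$ is even for all $\alpha\in I_E$, only integer $\ell$ occur in \eqref{uexp}. If $|\alpha|$ is odd for all $\alpha\in I_E$, only $\ell\in\frac12+\Z$ occur in \eqref{uexp}. In both cases only integer $\ell$ occur in \eqref{Eexp}.
\item[(d)] For $x_0\in\R^d$, the restriction $v_j^\ep$ of $v_j$ to $\mathscr G_{x_0}=x_0+(\ep\Z)^d$ satisfies
\[
\bigl|\bigl(H_\ep-\ep E_j(\ep)\bigr)v_j^\ep(x)\bigr|\le C_n\,\ep^n|x|^n\,\bigl(Ue^{-\tilde\varphi/\ep}\bigr)(x)\qquad(x\in\Omega_3\cap\mathscr G_{x_0},\ n\in\N)\,.
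\]
\item[(e)] $\langle v_j^\ep,v_k^\ep\rangle_{\ell^2}=\ep^{-d}\bigl(\delta_{jk}+O(\ep^\infty)\bigr)$, uniformly in $x_0$.
\end{enumerate}
\end{theo}

\begin{rem}
The statement differs from \cite[Theorem 1.6]{KR} in the following respects.
\begin{enumerate}
\item[(a)] The error in part (e) is $O(\sqrt\ep)$ there. The remainders in parts (a) and (d) are said there to be $O(\ep^\infty)$ and $O(|x|^\infty)$. We prove the joint bound.
\item[(b)] The normalizing factor $\ep^{-d/4}$ is omitted from the statement in \cite{KR}, although it is contained in the rescaling used in the proof. It is needed, since for odd $d$ it cannot be absorbed into \eqref{uexp}.
\item[(c)] The amplitudes are described in \cite{KR} as smooth on $\R^d\times[0,\ep_0)$, which negative or half-integer powers in \eqref{uexp} rule out. We exclude $\ep=0$, as is done in \cite{KR2}. The amplitudes $u_j^0$ constructed below have all the stated properties except for the factors $|x|^n$, and $\ep^Nu_j^0$ is smooth in $(x,\sqrt\ep)$ up to $\ep=0$.
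\end{enumerate}
\end{rem}

The paper is organized as follows. Section \ref{seceik} recalls the proof of Lemma \ref{eik}. In Section \ref{secconj} we expand the conjugated operator. Section \ref{secformal} solves the matrix transport equation and provides the linear algebra needed to diagonalize it. Theorem \ref{main} is proved in Section \ref{secproof}.

\section{Proof of Lemma \ref{eik}}\label{seceik}

The argument is the standard one (see \cite{He}, \cite{DS}, \cite{KR}). The unstable manifold theorem \cite[Section 7.2]{AM} states that through a hyperbolic zero of a smooth vector field there passes a smooth submanifold which is invariant under the backward flow and tangent at the zero to the expanding subspace of the linearization.

By \eqref{p}, the Hamilton field of $p$ vanishes at $(0,0)$ and has the linearization $\dot x=2\xi$, $\dot\xi=2\Lambda^2x$. The eigenvalues are $\pm2\lambda_\nu$, and the expanding subspace is $\{\xi=\Lambda x\}$. Hence the unstable manifold is locally a graph $\xi=\Psi(x)=\Lambda x+O(|x|^2)$. The flow on it is given by $\dot x=2\Lambda x+O(|x|^2)$, so near the origin the backward flow contracts points and tangent vectors exponentially. The flow preserves $p$ and the symplectic form, so both vanish on the graph. Thus $\Psi\cdot dx$ is closed, and its primitive $\varphi$ with $\varphi(0)=0$ satisfies \eqref{eikonal}.\qed

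\section{Expansion of the conjugated operator}\label{secconj}

By \eqref{p} and \eqref{eikonal},
\begin{equation}\label{Z}
Z(x):=\partial_\xi p(x,\nabla\varphi(x))=\sum_{\eta}a^{(0)}_\eta(x)e^{-\eta\cdot\nabla\varphi(x)}\,\eta=2\Lambda x+O(|x|^2)\,.
\end{equation}
We can therefore fix a closed ball $K\subset\Omega_2$ centered at $0$ and a number $\delta>0$ with
\begin{equation}\label{K}
\varphi(x)\ge\delta|x|^2\,,\qquad\langle v,DZ(x)v\rangle\ge\delta|v|^2\qquad(x\in K,\ v\in\R^d)\,.
\end{equation}
All amplitudes will be supported in $K$, and all equations will be considered on $K$. So we may replace $\varphi$ and $\tilde\varphi$ by one function in $\Ce_0^\infty(\R^d)$ which agrees with them near $K$. We call it $\varphi$ again and set
\[
\Pe=e^{\varphi/\ep}\bigl(\ep^{-1}\hat H'_\ep-E\bigr)e^{-\varphi/\ep}\,.
\]
For $r\in\Z$ let $\m^r$ be the space of real $u\in\Ce^\infty(K)$ with $u=O(|x|^r)$. Thus $\m^r=\Ce^\infty(K)$ for $r\le0$, and a differential operator of order $k$ maps $\m^r$ into $\m^{r-k}$.

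\begin{prop}\label{expand}
There are differential operators $L=Z\cdot\nabla+q$ and $P_k$, $k\ge1$, with real coefficients in $\Ce^\infty(K)$ and $P_k$ of order at most $k+1$, such that
\begin{equation}\label{Pexp}
\sup_K\Bigl|\Pe u-Lu-\sum_{k=1}^{n-1}\ep^kP_ku\Bigr|\le C_n\ep^n\|u\|_{\Ce^{n+1}}\qquad(u\in\Ce_0^\infty(\R^d),\ n\ge1)\,.
\end{equation}
The operator $L$ maps each $\m^r$ into itself, and
\begin{equation}\label{triang}
Lx^\alpha\in(e_\alpha-E)x^\alpha+\m^{|\alpha|+1}\qquad(\alpha\in\N^d)\,.
\end{equation}
\end{prop}

\begin{proof}
We have $e^{\varphi/\ep}\hat H'_\ep e^{-\varphi/\ep}u=\sum_\eta a_\eta S_\eta u+V_\ep u$, where
\begin{equation}\label{S}
S_\eta u(x)=\exp\Bigl(-\int_0^1\eta\cdot\nabla\varphi(x+\tau\ep\eta)\,d\tau\Bigr)\,u(x+\ep\eta)\,.
\end{equation}
This is smooth in $\ep\in\R$, and $|\partial_\ep^kS_\eta u|\le C_ke^{c|\eta|}\|u\|_{\Ce^k}$ with $c=1+\sup|\nabla\varphi|$. At $\ep=0$, $\partial_\ep^kS_\eta$ is a differential operator of order at most $k$ whose coefficients are $O(e^{c|\eta|})$, as are all their derivatives. By Taylor's formula and Hypothesis \ref{hyp1}, we may expand in $\ep$ and sum over $\eta$. The coefficient of $\ep^k$ is a differential operator of order at most $k$, and the remainder after the term $\ep^n$ is $O(\ep^{n+1}\|u\|_{\Ce^{n+1}})$ on $K$.

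The coefficient of $\ep^0$ is $-p(x,\nabla\varphi)$, which vanishes on $K$. The coefficient of $\ep^1$ is $Z\cdot\nabla+q+E$, where
\[
q=V_1-E+\sum_\eta e^{-\eta\cdot\nabla\varphi}\Bigl(a^{(1)}_\eta-\tfrac12a^{(0)}_\eta\,\langle\eta,D^2\varphi\,\eta\rangle\Bigr)\,.
\]
This proves \eqref{Pexp}. The last two assertions follow from \eqref{Z} and $q(0)=c_1+\tr\Lambda-E$.
\end{proof}

\section{Construction of formal solutions}\label{secformal}

We first show that $L$ is onto, up to $m$ functions indexed by $I_E$.

\begin{Lem}\label{high}
If $r\delta>q_*:=\sup_K|q|$, then $L\m^r=\m^r$.
\end{Lem}

\begin{proof}
Let $\Phi_t$, $t\ge0$, be the flow of $-Z$. By \eqref{K} we have $\langle x,Z(x)\rangle\ge\delta|x|^2$ on $K$, so $\Phi_t(K)\subset K$ and $|\Phi_t(x)|\le e^{-\delta t}|x|$. Moreover
\begin{equation}\label{flow}
\sup_K|\partial^\beta\Phi_t|\le C_\beta e^{-\delta t}\qquad(\beta\in\N^d)\,.
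\end{equation}
Indeed, for $|\beta|\ge1$ the derivative $Y=\partial^\beta\Phi_t$ solves $\dot Y=-DZ(\Phi_t)Y+F$. Here $F=0$ if $|\beta|=1$, and otherwise each term of $F$ contains at least two lower derivatives of $\Phi_t$ as factors. By induction $F=O(e^{-2\delta t})$, and \eqref{K} gives $\frac{d}{dt}|Y|\le-\delta|Y|+|F|$, whence \eqref{flow}.

Given $f\in\m^r$, put
\[
u=\int_0^\infty g_t\,dt\,,\qquad g_t(x)=\exp\Bigl(-\int_0^tq(\Phi_\tau(x))\,d\tau\Bigr)f(\Phi_t(x))\,.
\]
By \eqref{flow}, the $x$-derivatives of positive order of the exponent are bounded uniformly in $t$. So all $x$-derivatives of the exponential are $O(e^{q_*t})$. A derivative of $f\circ\Phi_t$ is a sum of products of $(D^if)(\Phi_t)=O(e^{-(r-i)\delta t})$ with $i$ derivatives of $\Phi_t$, and is therefore $O(e^{-r\delta t})$. Hence all $x$-derivatives of $g_t$ are $O(e^{(q_*-r\delta)t})$, and $u\in\Ce^\infty(K)$. Since $|g_t(x)|\le Ce^{(q_*-r\delta)t}|x|^r$, we have $u\in\m^r$. Finally $\partial_tg_t=-Lg_t$ and $g_0=f$, so $Lu=f$.
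\end{proof}

\begin{Lem}\label{low}
There are functions $w_{\alpha0}\in x^\alpha+\m^{|\alpha|+1}$, $\alpha\in I_E$, such that, with $\E_r=\Span\{w_{\alpha0}\mid\alpha\in I_E,\ |\alpha|\ge r\}$,
\begin{equation}\label{range}
Lw_{\alpha0}\in\E_{|\alpha|+1}\qquad\text{and}\qquad\m^r=L\m^r+\E_r\quad(r\in\Z)\,.
\end{equation}
\end{Lem}

\begin{proof}
It suffices to treat $r\ge0$, and we use descending induction on $r$. For large $r$ we have $\E_r=\{0\}$, and Lemma \ref{high} applies. Suppose that the $w_{\alpha0}$ with $|\alpha|>r$ have been found and that $\m^{r+1}=L\m^{r+1}+\E_{r+1}$. Let $|\alpha|=r$.

If $\alpha\in I_E$, then $Lx^\alpha\in\m^{r+1}$ by \eqref{triang}. So $L(x^\alpha-h)\in\E_{r+1}$ for some $h\in\m^{r+1}$, and we set $w_{\alpha0}=x^\alpha-h$. Then $x^\alpha\in\E_r+\m^{r+1}$. If $\alpha\notin I_E$, then $x^\alpha\in L\m^r+\m^{r+1}$ by \eqref{triang}. These monomials span $\m^r$ modulo $\m^{r+1}$, so $\m^r=L\m^r+\E_r$.
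\end{proof}

The next proposition is the main step. From here on, the indices $\alpha,\beta$ run through $I_E$.

\begin{prop}\label{system}
There are functions $w_{\alpha k}$, with $w_{\alpha0}$ as in Lemma \ref{low}, and real $m\times m$ matrices $M^{(k)}$, $k\in\N$, such that $M^{(0)}$ is nilpotent,
\begin{equation}\label{weights}
w_{\alpha k}\in\m^{|\alpha|-2k}\,,\qquad M^{(k)}_{\alpha\beta}=0\quad\text{if }|\beta|<|\alpha|-2k\,,
\end{equation}
and the formal series $w_\alpha=\sum_k\ep^kw_{\alpha k}$ and $M=\sum_k\ep^kM^{(k)}$ satisfy
\begin{equation}\label{sys}
\Bigl(L+\sum_{k\ge1}\ep^kP_k\Bigr)w_\alpha=\sum_\beta M_{\alpha\beta}\,w_\beta\,.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{range} we can write $Lw_{\alpha0}=\sum_\beta M^{(0)}_{\alpha\beta}w_{\beta0}$ with $M^{(0)}_{\alpha\beta}=0$ unless $|\beta|>|\alpha|$. This is \eqref{sys} at order $\ep^0$, and $M^{(0)}$ is nilpotent. At order $\ep^k$, $k\ge1$, the equation reads
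\begin{equation}\label{rec}
Lw_{\alpha k}-\sum_\beta M^{(k)}_{\alpha\beta}w_{\beta0}=\sum_{l=0}^{k-1}\sum_\beta M^{(l)}_{\alpha\beta}w_{\beta,k-l}-\sum_{l=1}^kP_lw_{\alpha,k-l}\,.
\end{equation}
We solve it for increasing $k$ and, for fixed $k$, for decreasing $|\alpha|$. The right hand side is then already known, because it contains $w_{\beta k}$ only for $|\beta|>|\alpha|$.

It also lies in $\m^r$ with $r=|\alpha|-2k$. Indeed, $M^{(l)}_{\alpha\beta}\ne0$ implies $|\beta|\ge|\alpha|-2l$, and hence $w_{\beta,k-l}\in\m^r$. Further, $w_{\alpha,k-l}\in\m^{r+2l}$, and $P_l$ has order at most $l+1\le2l$.

Since $\m^r=L\m^r+\E_r$, there is a solution of \eqref{rec} with $w_{\alpha k}\in\m^r$ and $M^{(k)}_{\alpha\beta}=0$ for $|\beta|<r$. This is \eqref{weights}.
\end{proof}

To diagonalize \eqref{sys} we shall use the following fact about matrices over the ring $\R[[t]]$ of formal power series.

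\begin{Lem}\label{rellich}
Let $A$ and $G$ be $m\times m$ matrices over $\R[[t]]$. Suppose that $G$ and $AG$ are symmetric and that $G(0)$ is positive definite. Then there is an invertible matrix $Q$ over $\R[[t]]$ such that $QGQ^T=\id$ and $QAQ^{-1}$ is diagonal.
\end{Lem}

\begin{proof}
A series with positive constant term has an inverse square root in $\R[[t]]$. So the Gram-Schmidt process yields $Q_1$ with $Q_1GQ_1^T=\id$, and $Q_1AQ_1^{-1}=Q_1AGQ_1^T$ is symmetric. We may thus assume that $G=\id$ and $A=A^T$, and we use induction on $m$.

If $A$ is a scalar matrix, there is nothing to prove. Otherwise we subtract $\frac1m(\tr A)\id$ and divide by a power of $t$, so that $A(0)$ is non-zero and has trace zero. After a constant orthogonal conjugation, $A(0)=\diag(d_1,\dots,d_m)$. We split the indices into the two non-empty classes $\{i\mid d_i=d_1\}$ and $\{i\mid d_i\ne d_1\}$.

Suppose that the coefficients $A^{(l)}$ of $t^l$ are block diagonal for $l<k$. Put $X_{ij}=A^{(k)}_{ij}/(d_i-d_j)$ if $i,j$ lie in different classes, and $X_{ij}=0$ otherwise. Then $X$ is antisymmetric, so $\exp(t^kX)$ is orthogonal. Conjugation by it leaves the $A^{(l)}$, $l<k$, unchanged and replaces $A^{(k)}$ by $A^{(k)}+[X,A(0)]$, which is block diagonal. The product of these conjugations for $k=1,2,\dots$ converges coefficientwise and splits $A$ into two smaller symmetric blocks. The induction hypothesis applies to each of them.
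\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Borel's theorem \cite[Theorem 1.2.6]{Ho} states that a formal series $\sum_kt^kf_k$, with smooth $f_k$ supported in $K$, is the Taylor series at $t=0$ of a function in $\Ce_0^\infty(\R^d\times\R)$ supported in $K\times\R$. The same holds for series with constant coefficients. We call such a function a Borel sum. We write $s=\sqrt\ep$.

\step{1: An almost invariant space.}
Let $\kappa\in\Ce_0^\infty(\R^d)$ be supported in $K$ and equal to $1$ near a smaller closed ball $K'$ centered at $0$. From now on $w_\alpha(x;\ep)$ denotes a Borel sum of $\sum_k\ep^k\kappa w_{\alpha k}$. Put
\begin{equation}\label{A}
W_\alpha=s^{-|\alpha|}w_\alpha\,,\qquad A_{\alpha\beta}(s)=\sum_ks^{2k+|\beta|-|\alpha|}M^{(k)}_{\alpha\beta}\,.
\end{equation}
By \eqref{weights} the series $A$ contains no negative powers of $s$. We denote a Borel sum of it by $A$ as well. Then \eqref{Pexp} and \eqref{sys} give
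\begin{equation}\label{inv}
\Pe W_\alpha-\sum_\beta A_{\alpha\beta}W_\beta=
\begin{cases}O(\ep^\infty)&\text{uniformly on }K'\,,\\ O(\ep^{-N})&\text{uniformly on }K\,.\end{cases}
\end{equation}

\step{2: The Gram matrix.}
Let $f_\alpha=\ep^{-d/4}W_\alpha e^{-\varphi/\ep}$. Then $f_\alpha(x)=s^{-d/2}F_\alpha(x/s,s)$, where
\[
F_\alpha(y,s)=\frac{w_\alpha(sy;s^2)}{s^{|\alpha|}}\,\exp\Bigl(-\frac{\varphi(sy)}{s^2}\Bigr)\,,\qquad0<|s|\le1\,.
\]
The two numerators are smooth in $(y,s)$, and all their derivatives are polynomially bounded in $y$. At $s=0$ they vanish to order $|\alpha|$ and $2$ respectively, by \eqref{weights} and \eqref{eikonal}. By Taylor's formula with integral remainder, both quotients are smooth across $s=0$, again with polynomially bounded derivatives. On the support of $F_\alpha$ we have $\varphi(sy)/s^2\ge\delta|y|^2$. Hence $s\mapsto F_\alpha(\cdot,s)$ is a smooth map from $[-1,1]$ to the Schwartz space.

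Since $w_{\alpha0}\in x^\alpha+\m^{|\alpha|+1}$,
\[
F_\alpha(y,0)=\bigl(y^\alpha+\text{a polynomial of degree less than }|\alpha|\bigr)\,e^{-\langle y,\Lambda y\rangle/2}\,,
\]
and these $m$ functions are linearly independent. The symmetric matrix
\[
G_{\alpha\beta}(s)=\int_{\R^d}F_\alpha(y,s)F_\beta(y,s)\,dy
\]
is therefore smooth in $s$ and positive definite at $s=0$. For $s=\sqrt\ep$ it equals $\langle f_\alpha,f_\beta\rangle_{L^2}$. From $F_\alpha(-y,-s)=(-1)^{|\alpha|}F_\alpha(y,s)$ we get
\begin{equation}\label{parity}
G_{\alpha\beta}(-s)=(-1)^{|\alpha|+|\beta|}G_{\alpha\beta}(s)\,.
\end{equation}
Finally, $e^{-2\varphi/\ep}$ is exponentially small on $K\setminus K'$, so \eqref{inv} yields
\[
\bigl\langle(\ep^{-1}\hat H'_\ep-E)f_\alpha,f_\beta\bigr\rangle_{L^2}
=\ep^{-d/2}\int_K(\Pe W_\alpha)W_\beta\,e^{-2\varphi/\ep}\,dx=(AG)_{\alpha\beta}+O(\ep^\infty)\,.
\]
The left hand side is symmetric in $\alpha$ and $\beta$. Hence the Taylor series of $AG$ is symmetric.

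\step{3: Diagonalization.}
Put $t=s^2$ if all $|\alpha|$, $\alpha\in I_E$, have the same parity, and $t=s$ otherwise. By \eqref{A} and \eqref{parity}, the Taylor series of $A$ and $G$ are power series in $t$. Lemma \ref{rellich} provides $Q=(Q_{j\alpha})$ and $\mu_1,\dots,\mu_m$ over $\R[[t]]$ with
\begin{equation}\label{Q}
QGQ^T=\id\,,\qquad QA=\diag(\mu_1,\dots,\mu_m)\,Q\,.
\end{equation}
By \eqref{A}, the series $A$ is conjugate to $M$ by the matrix $\diag(s^{|\alpha|})$, so the two have the same characteristic polynomial. Since $M^{(0)}$ is nilpotent, it follows that $\mu_j(0)=0$.

Replace $Q$ and the $\mu_j$ by Borel sums in $t$, so that \eqref{Q} holds up to $O(\ep^\infty)$, and define
\[
E_j=E+\mu_j\,,\qquad u_j^0=\sum_\alpha Q_{j\alpha}\,s^{-|\alpha|}w_\alpha\,.
\]
The function $s^{2N}u_j^0$ is smooth in $(x,s)$ and supported in $K$ with respect to $x$. Taylor's formula in $s$ thus gives \eqref{uexp} for $u_j^0$, and also \eqref{Eexp}. If $t=s^2$, then $Q$, $\mu_j$ and $w_\alpha$ expand in integer powers of $\ep$, which proves (c). The first identity in \eqref{Q} is (b) for $u_j^0$. The second, together with \eqref{inv}, gives
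\begin{equation}\label{rho}
\rho_j:=e^{\varphi/\ep}\bigl(\hat H'_\ep-\ep E_j\bigr)e^{-\varphi/\ep}u_j^0=O(\ep^\infty)\qquad\text{uniformly on }K'\,.
\end{equation}

\step{4: Lattice sums.}
Let $F=F_\alpha(\cdot,s)F_\beta(\cdot,s)$, $\hat F(\xi)=\int e^{-i\xi\cdot y}F(y)\,dy$, $y_0=Jx_0/s$ and $\Gamma^*=2\pi(J^T)^{-1}\Z^d$. By the Poisson summation formula,
\[
\ep^d\sum_{x\in\mathscr G_{x_0}}Uf_\alpha(x)\,Uf_\beta(x)=s^d|\det J|\sum_{y\in y_0+s\Gamma}F(y)=\sum_{\xi\in\Gamma^*}e^{i\xi\cdot y_0/s}\,\hat F(\xi/s)\,.
\]
The term $\xi=0$ is $G_{\alpha\beta}(s)$. Since $F$ stays in a bounded subset of the Schwartz space, the other terms add up to $O(s^\infty)$, uniformly in $x_0$. With \eqref{Q} this proves (e) for $u_j^0$.

\step{5: Vanishing of the remainder at the well.}
It remains to gain the factor $|x|^n$ in \eqref{res}. We use the non-locality of the operator to remove $\rho_j$ on a ball of radius comparable to $\ep$. By \eqref{S}, the operator in \eqref{rho} has the form
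\[
\mathcal Ru(x)=\sum_{\eta\in\Gamma}b_\eta(x;\ep)\,u(x+\ep\eta)\,,\qquad\sum_\eta|b_\eta|\le C\quad\text{on }K\,.
\]
Choose $\zeta\in\Gamma\setminus\{0\}$ with $a^{(0)}_\zeta(0)\ne0$. Then $b_\zeta(x;\ep)\to a^{(0)}_\zeta(0)$ as $(x,\ep)\to0$. Let $3\sigma$ be the least distance between two points of $\Gamma$, and let $\theta\in\Ce_0^\infty(\{|y|<2\sigma\})$ equal $1$ for $|y|\le\sigma$. For small $\ep$ define
\[
u_j=u_j^0-h_j\,,\qquad h_j(x+\ep\zeta;\ep)=\theta(x/\ep)\,\frac{\rho_j(x;\ep)}{b_\zeta(x;\ep)}\,.
\]
The function $h_j$ is smooth for $\ep>0$, because the sum defining $\rho_j$ is locally finite. It is supported in $K'$, and it is $O(\ep^\infty)$ uniformly in $x$ by \eqref{rho}. Since $K'$ contains only $O(\ep^{-d})$ points of any translate of $\ep\Gamma$, the statements \eqref{uexp}, (b), (c) and (e) carry over from $u_j^0$ to $u_j$. Also $\mathcal Ru_j=O(\ep^\infty)$ uniformly on $K'$.

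If $|x|\le\sigma\ep$, then $h_j(x+\ep\eta;\ep)=0$ for all $\eta\ne\zeta$. Hence $\mathcal Rh_j(x)=\rho_j(x)$, that is, $\mathcal Ru_j(x)=0$. At all other points of $K'$,
\[
|\mathcal Ru_j(x)|\le C_n\ep^{2n}\le C_n\sigma^{-n}\ep^n|x|^n\,.
\]
This proves \eqref{res} on $K'$. Let $\Omega_3$ be the interior of $K'\cap J^{-1}K'$. Then (d) follows from \eqref{res}, because $\hat H_\ep U=U\hat H'_\ep$ and because $H_\ep v_j^\ep$ is the restriction of $\hat H_\ep v_j$ to $\mathscr G_{x_0}$.\qed

\end{document}
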